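\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\renewcommand{\arraystretch}{1.2}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\field}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}[1]{\left\langle #1\right\rangle}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\br}{\underline{R}}
\newcommand{\degen}{\trianglelefteq}

\title{Simpler Rectangular Matrix Multiplication\\ by Interpolation and Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall (SODA 2024) bounded the exponent $\omega(\kappa)$ of rectangular matrix multiplication at eighteen values of $\kappa$, by combining the laser method, an analysis of the combination loss and a nonconvex optimization in 90 variables. In this paper we derive all of these bounds, over every field, from one explicit identity whose proof takes a page. The identity merges Strassen's tensor with the separation step recently introduced by OpenAI. Five choices of its three integer parameters suffice, and the numerical work can be done by hand. Unlike the recent proofs of stronger rectangular bounds, the argument needs no asymptotic spectrum, no notion of value and no recursive analysis of polynomial multiplication.
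\end{abstract}

%=====================================
\section{Introduction}
%=====================================
\subsection{Prior works on the exponents of matrix multiplication}

\paragraph{Square matrix multiplication.}
The exponent $\omega$ measures the arithmetic cost of multiplying two $n\times n$ matrices. For almost four decades, progress on it came from Strassen's laser method \cite{Str87} applied to the Coppersmith--Winograd tensor \cite{CW90}. The combination loss analysis of Duan, Wu and Zhou \cite{DWZ23} refined this method, and further refinements gave $\omega<2.371177$ \cite{Dup26}.

In 2026, OpenAI proved $\omega<2.258$ and then $\omega\le 9/4$ over the complex numbers \cite{OAIa,OAIb}. The main new tool is a \emph{separation step}, which turns a sum of tensors sharing one set of variables into a direct sum. The proof has since been simplified and extended to all fields \cite{ABZ26,DLSW26,Li26,Lu26}. The expositions \cite{ABZ26,DLSW26,Li26} also point out that the separation step, applied to a small tensor of Strassen \cite{Str87}, already gives $\omega<2.322$. That example is the starting point of this paper.

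\paragraph{Rectangular matrix multiplication.}
Let $\omega(\kappa)$ be the exponent of multiplying an $n\times\ceil{n^\kappa}$ matrix by a $\ceil{n^\kappa}\times n$ matrix. Coppersmith \cite{Cop82} discovered that $\omega(\kappa)=2$ for small positive $\kappa$, and Le Gall and Urrutia \cite{LU18} extended this to $\kappa\le 0.31389$. Le Gall \cite{LG24} added the combination loss to their analysis of the fourth power of the Coppersmith--Winograd tensor. His result is the list of bounds in \cite[Table~3]{LG24}, which we reproduce in Table~\ref{table:main}. Vassilevska Williams, Xu, Xu and Zhou \cite{VXXZ24} went further with another variant of the laser method.

Much stronger bounds are now known. After the first rectangular results of \cite{OAIa}, Uzna\'nski \cite{Uzn26} showed in characteristic zero that
\begin{equation}\label{eq:best}
\omega(\kappa)=2\ \text{ for }\kappa\le \tfrac12,\qquad
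\omega(\kappa)\le 1+\kappa+\tfrac{1}{4\kappa}\ \text{ for }\kappa\ge \tfrac12,
\end{equation}
and Amanov, van den Berg and Zuiddam \cite{ABZ26} proved the same over every field. Since \eqref{eq:best} implies Le Gall's bounds, these works give the simplest earlier proofs of those bounds that we know. Besides the separation step, they use
\begin{itemize}
\item Strassen's duality theorem for the asymptotic spectrum \cite{Str88};
\item two families of degenerations between polynomial multiplication tensors, which give a concavity inequality and a tripling inequality;
\item a growth estimate derived from these inequalities, followed by an optimization over spectral points.
\end{itemize}
A variant due to Filmus replaces the spectrum by the value of a tensor; see \cite[Section~1.4]{DLSW26}.

\subsection{Statement of our results}

We prove Le Gall's bounds without the laser method and without any of the three items above.

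\begin{theorem}\label{th:main}
Over every field, $\omega(\kappa)=2$ for $0\le\kappa\le 0.42$, and
\[
\omega(2/3)<2.114,\qquad \omega(1)<2.322,\qquad \omega(2)<3.170,\qquad \omega(5)<6.154 .
\]
Consequently, all the bounds in Table~\ref{table:main} hold.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
$\kappa$ & \cite{LG24} & here\\ \hline
0.31389 & 2 & 2\\
0.32 & 2.000059 & 2\\
0.33 & 2.000355 & 2\\
0.34 & 2.000894 & 2\\
0.35 & 2.001726 & 2\\
0.40 & 2.010118 & 2\\ \hline
\end{tabular}\hspace{3mm}
\begin{tabular}{|c|c|c|}
\hline
$\kappa$ & \cite{LG24} & here\\ \hline
0.50 & 2.044076 & 2.037\\
0.60 & 2.093897 & 2.084\\
0.70 & 2.154283 & 2.135\\
0.80 & 2.222075 & 2.198\\
0.90 & 2.295254 & 2.260\\
1.00 & 2.372537 & 2.322\\ \hline
\end{tabular}\hspace{3mm}
\begin{tabular}{|c|c|c|}
\hline
$\kappa$ & \cite{LG24} & here\\ \hline
1.10 & 2.452999 & 2.407\\
1.20 & 2.535921 & 2.492\\
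1.50 & 2.795600 & 2.746\\
2.00 & 3.250563 & 3.170\\
3.00 & 4.199095 & 4.165\\
5.00 & 6.156708 & 6.154\\ \hline
\end{tabular}
\caption{Upper bounds on $\omega(\kappa)$: all the entries of \cite[Table~3]{LG24}, and the values proved here.}\label{table:main}
\end{table}

Our bounds are weaker than \eqref{eq:best}, so the contribution is the proof. In \cite{LG24}, each entry of the table is certified by a feasible point of an optimization problem, through Theorem~7 of that paper. We bypass this certification scheme and do not reprove it. In particular, we make no claim about what that optimization would return at untabulated values of $\kappa$.

\subsection{Technical overview of the paper}

\paragraph{The construction.}
Fix positive integers $q,a,b$, and let $N=a+b$ and $M=\binom Na$. We compute $M$ independent matrix products of format $q^a\times M\times q^b$, in the sense of border rank, with $3M(q+1)^N$ multiplications. Each matrix product is labeled by an $a$-element subset of $\{1,\dots,N\}$. The inputs are packed into $(q+1)^N$ pairs of univariate Laurent polynomials, and each pair is multiplied by evaluation at $3M$ points. An alternating sum then cancels the terms that mix two different labels, and a rescaling isolates each label in turn. Sch\"onhage's inequality converts this count into a bound on the exponent.

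\paragraph{Origin of the ideas.}
The alternating sum is a form of the $N$-th power of Strassen's tensor $\sum_{i=1}^q(x_0y_i+x_iy_0)z_i$. This tensor is normally computed through a degeneration. We use exact inclusion--exclusion instead, and remove the unwanted terms by comparing cardinalities, as in fast subset convolution \cite{BHKK07}. Complementary subsets play a similar role in the two families construction of \cite{CKSU05}.

The rescaling is OpenAI's separation step \cite[Proposition~3.1]{OAIb}, in the polynomial form found in \cite{ABZ26,DLSW26,Li26,Lu26}. Its quadratic weights go back to \cite{Str87}. Interpolating over $\field(\eps)$ to handle finite fields is also done in \cite{DLSW26,Li26}.

The closest earlier work is Li's \cite[Section~2]{Li26}. He extracts the format $q^a\times\binom{2a}{a}\times q^a$ from Strassen's tensor to bound $\omega$. This is the case $a=b$ of Theorem~\ref{th:exp} below, and the general case can also be deduced from his untwisting lemma.

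\paragraph{What is added here.}
First, we observe that Strassen's tensor alone suffices for the entire rectangular table, which to our knowledge has not been noticed. The two ends of the table come from unbalanced choices: $(q,a,b)=(2,1,2)$ gives the exact exponent $2$, and $(15,1,5)$ handles $\kappa=5$. Second, we replace the chain of general lemmas on degenerations and asymptotic restrictions by one identity, which is checked by expanding a product of two polynomials.

%=====================================
\section{Preliminaries}\label{sec:prelim}
%=====================================
\subsection{General notations}

Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. We fix an arbitrary field $\field$ and an indeterminate $\eps$, and write $\K=\field(\eps)$.

\subsection{Algebraic complexity theory}

\paragraph{Tensors and border rank.}
We view tensors as bilinear maps over $\field$. The tensor $\mm{m,n,p}$ multiplies an $m\times n$ matrix by an $n\times p$ matrix, and $r\cdot t$ is the direct sum of $r$ copies of $t$. We write $t'\degen t$, and call $t'$ a degeneration of $t$, if applying $\K$-linear maps to the two inputs and the output of $t$ gives $t'+\eps t''$, where $t''$ has coefficients in $\field[\eps]$. (Clearing denominators gives the usual definition.)

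The border rank $\br(t)$ is the least $r$ such that $t\degen r\cdot\mm{1,1,1}$. Concretely, $\br(t)\le r$ means that the outputs of $t$ are, up to multiples of $\eps$, $\K$-linear combinations of $r$ products. Each product multiplies a $\K$-linear form in the first input by a $\K$-linear form in the second.

We use only the following textbook facts \cite[Chapters 14 and 15]{BCS97}.
\begin{itemize}
\item Degeneration is transitive and compatible with $\oplus$ and $\otimes$. Hence $\br$ is monotone under degeneration, subadditive and submultiplicative.
\item $\mm{m,n,p}\otimes\mm{m',n',p'}\cong\mm{mm',nn',pp'}$.
\item $\br(\mm{m,n,p})$ is symmetric and nondecreasing in $m,n,p$, and lies between $mn$ and $mnp$.
\end{itemize}

\paragraph{The exponents.}
For real numbers $x,y,z\ge0$, define
\[
\omega(x,y,z)=\inf\left\{\tau \;:\; \br\left(\mm{\ceil{n^x},\ceil{n^y},\ceil{n^z}}\right)=O(n^\tau)\right\},
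\qquad \omega(\kappa)=\omega(1,1,\kappa).
\]
This is the formal definition of $\omega(\kappa)$ used in \cite{LG24}. It agrees with the definition by arithmetic complexity \cite{Bin80,LR83}. The next two propositions are classical, and we include their short proofs.

\begin{proposition}[\cite{LR83}]\label{prop:basic}
The function $\omega(x,y,z)$ is symmetric, nondecreasing in each argument, subadditive and positively homogeneous. It satisfies $x+y\le\omega(x,y,z)\le x+y+z$. In particular, $\omega(\kappa)$ is nondecreasing, convex and at least $2$.
\end{proposition}
\begin{proof}
Symmetry, monotonicity and the two inequalities follow from the third fact above. Subadditivity follows from the first two facts and $\lceil n^{x+x'}\rceil\le\lceil n^x\rceil\lceil n^{x'}\rceil$. For $\lambda>0$, substituting $\lceil n^\lambda\rceil$ for $n$ gives $\omega(\lambda x,\lambda y,\lambda z)\le\lambda\,\omega(x,y,z)$. The same inequality for $1/\lambda$ gives equality.
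\end{proof}

\paragraph{The asymptotic sum inequality.}
We need only the case of equal summands.

\begin{proposition}[\cite{Sch81}]\label{prop:sum}
If $\br(r\cdot\mm{m_1,m_2,m_3})\le rs$ for positive integers $r$ and $s$, then
\[
\omega(\log m_1,\log m_2,\log m_3)\le\log s .
\]
\end{proposition}
\begin{proof}
Let $t=\mm{m_1,m_2,m_3}$. Tensoring $r\cdot t\degen rs\cdot\mm{1,1,1}$ with $t^{\otimes k}$ gives $r\cdot t^{\otimes(k+1)}\degen s\cdot(r\cdot t^{\otimes k})$. By induction, $\br(t^{\otimes k})\le\br(r\cdot t^{\otimes k})\le rs^k$ for all $k\ge1$. For $k=\ceil{\log n}$ we have $m_i^k\ge\lceil n^{\log m_i}\rceil$ and $rs^k=O(n^{\log s})$.
\end{proof}

%=====================================
\section{Analysis of the Construction}\label{sec:identity}
%=====================================
Fix positive integers $q,a,b$, and put $N=a+b$ and $M=\binom Na$. This section proves the following bound.

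\begin{theorem}\label{th:rank}
Over every field, $\br\left(M\cdot\mm{q^a,M,q^b}\right)\le 3M(q+1)^N$.
\end{theorem}

\subsection{Encoding of the inputs}

\paragraph{Indexing the matrices.}
Let $S_1,\dots,S_M$ be the $a$-element subsets of $[N]$, and let $T_h=[N]\setminus S_h$. For each $h\in[M]$ we are given a $q^a\times M$ matrix $A_h$ and an $M\times q^b$ matrix $B_h$, whose entries we treat as variables. Index the rows of $A_h$ by the words in $[q]^{S_h}$, and the columns of $B_h$ by the words in $[q]^{T_h}$.

For a word $z\in\{0,1,\dots,q\}^N$ and $u,v\in[M]$, define
\begin{itemize}
\item $A_h(z,u)$ as the entry of $A_h$ in row $z|_{S_h}$ and column $u$, or as $0$ if $z$ has a zero in $S_h$;
\item $B_h(v,z)$ as the entry of $B_h$ in row $v$ and column $z|_{T_h}$, or as $0$ if $z$ has a zero in $T_h$.
\end{itemize}
Since $S_h$ and $T_h$ partition $[N]$, the entries of $A_hB_h$ are exactly the sums
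\[
C_h(w)=\sum_{u\in[M]}A_h(w,u)\,B_h(u,w),\qquad w\in[q]^N .
\]

\paragraph{The multiplications.}
For each $z\in\{0,1,\dots,q\}^N$, define two Laurent polynomials in a new variable $X$:
\begin{align*}
P_z(X)&=\sum_{h,u\in[M]}A_h(z,u)\,\bigl(\eps^{-2h}X\bigr)^{u},\\
Q_z(X)&=\sum_{h,v\in[M]}B_h(v,z)\,\eps^{h^2}\bigl(\eps^{-2h}X\bigr)^{h-v}.
\end{align*}
The algorithm performs the $3M(q+1)^N$ multiplications
\begin{equation}\label{eq:products}
P_z(\eps^j)\cdot Q_z(\eps^j),\qquad z\in\{0,1,\dots,q\}^N,\quad j\in[3M].
\end{equation}
Each of them multiplies a $\K$-linear form in the entries of the $A_h$ by a $\K$-linear form in the entries of the $B_h$.

The exponents of $X$ in $P_zQ_z$ lie between $2-M$ and $2M-1$, so $X^MP_zQ_z$ is a polynomial of degree less than $3M$. The $3M$ points $\eps^j$ are distinct nonzero elements of $\K$. By Lagrange interpolation, every coefficient of every $P_zQ_z$ is therefore a $\K$-linear combination of the products \eqref{eq:products}.

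\subsection{The first extraction: matching the labels}

Fix $w\in[q]^N$. For $U\subseteq[N]$, let $w^U$ be the word that agrees with $w$ on $U$ and is zero elsewhere. Set
\[
D_w(X)=\sum_{U\subseteq[N]}(-1)^{N-|U|}\,P_{w^U}(X)\,Q_{w^U}(X).
\]
The product $A_h(w^U,u)\,B_{h'}(v,w^U)$ equals $A_h(w,u)\,B_{h'}(v,w)$ if $U\supseteq S_h\cup T_{h'}$, and vanishes otherwise. The sum of the signs $(-1)^{N-|U|}$ over these sets $U$ is $1$ if $S_h\cup T_{h'}=[N]$, and $0$ otherwise. Now $S_h\cup T_{h'}=[N]$ means $S_{h'}\subseteq S_h$. Both sets have size $a$, so this holds exactly when $h=h'$. Hence
\begin{equation}\label{eq:matched}
D_w(X)=\sum_{h,u,v\in[M]}A_h(w,u)\,B_h(v,w)\,\eps^{h^2}\bigl(\eps^{-2h}X\bigr)^{h+u-v}.
\end{equation}

\subsection{The second extraction: separating the products}

Fix $k\in[M]$, and let $[X^k]D_w$ denote the coefficient of $X^k$ in $D_w$. The terms of \eqref{eq:matched} that contribute to it are those with $h+u-v=k$, and they carry the factor $\eps^{h^2-2hk}$. Multiplying by $\eps^{k^2}$ gives the identity
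\begin{equation}\label{eq:identity}
\eps^{k^2}\,[X^k]D_w=\sum_{h\in[M]}\eps^{(k-h)^2}\sum_{\substack{u,v\in[M]\\ u-v=k-h}}A_h(w,u)\,B_h(v,w).
\end{equation}
On the right, the term $h=k$ is $C_k(w)$, and every other term carries a positive power of $\eps$. The left side is a $\K$-linear combination of the products \eqref{eq:products}. So these products give all the entries of $A_1B_1,\dots,A_MB_M$ up to multiples of $\eps$, which proves Theorem~\ref{th:rank}.\qed

%=====================================
\section{Upper Bounds on $\boldsymbol{\omega(\kappa)}$}\label{sec:bounds}
%=====================================
\subsection{The general bound}

\begin{theorem}\label{th:exp}
Over every field, for all positive integers $q,a,b$,
\[
\omega\left(a\log q,\ \log\frac{(a+b)^{a+b}}{a^ab^b},\ b\log q\right)\le(a+b)\log(q+1).
\]
\end{theorem}
\begin{proof}
Let $N=a+b$ and $E=N^N/(a^ab^b)$. For an integer $\ell\ge1$, let $M=\binom{\ell N}{\ell a}$. Apply Theorem~\ref{th:rank} with parameters $(q,\ell a,\ell b)$, and then Proposition~\ref{prop:sum} with $r=M$ and $s=3(q+1)^{\ell N}$. This gives
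\[
\omega(\ell a\log q,\ \log M,\ \ell b\log q)\le \ell N\log(q+1)+\log 3 .
\]
The largest of the $\ell N+1$ terms in the binomial expansion of $(a+b)^{\ell N}$ is $Ma^{\ell a}b^{\ell b}$. Hence $\ell\log E\le\log M+\log(\ell N+1)$. By Proposition~\ref{prop:basic}, increasing one argument of $\omega$ by $\delta$ increases its value by at most $\delta$. Therefore
\[
\ell\cdot\omega(a\log q,\ \log E,\ b\log q)\le \ell N\log(q+1)+\log 3+\log(\ell N+1).
\]
Divide by $\ell$ and let $\ell$ tend to infinity.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use Proposition~\ref{prop:basic} throughout. The only numerical inputs are
\[
1.58496<\log 3<1.585\qquad\text{and}\qquad\log 5<2.32193 .
\]

\emph{Small $\kappa$.} For $(q,a,b)=(2,1,2)$, Theorem~\ref{th:exp} reads $\omega(1,\log\frac{27}{4},2)\le\log 27$. By symmetry we also have $\omega(1,2,\log\frac{27}{4})\le\log 27$. Subadditivity gives
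\[
\omega(2,\ \log 27,\ \log 27)\le 2\log 27 .
\]
Thus $\omega(\kappa)=2$ for all $\kappa\le 2/\log 27$, and $2/\log 27>0.42$.

\emph{Intermediate $\kappa$.} For $a=b=1$, the theorem reads $\omega(\log q,2,\log q)\le2\log(q+1)$. The choices $q=8$, $q=4$ and $q=2$ give respectively
\[
\omega(2/3)\le\tfrac43\log 3<2.114,\qquad
\omega(1)\le\log 5<2.322,\qquad
\omega(2)\le2\log 3<3.170 .
\]

\emph{Large $\kappa$.} For $(q,a,b)=(15,1,5)$, the theorem reads $\omega(\log 15,\ \log(6^6/5^5),\ 5\log 15)\le 24$. We have $6^6/5^5=46656/3125<15$, and so
\[
\log 15>\log(6^6/5^5)=6+6\log 3-5\log 5>3.9 .
\]
By monotonicity, $\omega(3.9,\ 3.9,\ 5\cdot3.9)\le24$. Hence $\omega(5)\le 24/3.9<6.154$.

\emph{The table.} By convexity, on $[0.42,5]$ the function $\omega(\kappa)$ is bounded above by the piecewise linear function through the points
\[
(0.42,\ 2),\qquad(2/3,\ 2.114),\qquad(1,\ 2.322),\qquad(2,\ 3.170),\qquad(5,\ 6.154).
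\]
For $\kappa\ge0.5$, the entries in the columns ``here'' of Table~\ref{table:main} are the values of this function, rounded up to three decimals. The remaining entries have $\kappa\le0.42$ and equal $2$. Each entry is at most the corresponding bound of \cite{LG24}.
\end{proof}

%=====================================
\end{document}
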